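\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\large
\title{\textsc{An elementary proof of the uniqueness of Hopf algebra preduals for measure and Fourier algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws, Pham and White proved that $C_0(G)$ is the only Hopf algebra predual of the measure algebra of a locally compact group $G$, and that $C^*(G)$ is the only isometric Hopf algebra predual of the Fourier algebra of a separable compact group. We derive both theorems from one short lemma about products of elements weak$^*$-close to the identity. The proofs use the Hahn--Banach and Banach--Alaoglu theorems and basic harmonic analysis. They also remove both the separability and the isometry hypotheses from the second theorem.
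\end{abstract}

\section{Introduction}

The weak$^*$-topology of a von Neumann algebra is determined by the algebra. This fails for \emph{dual Banach algebras}, that is, for Banach algebras equipped with a predual for which multiplication is weak$^*$-continuous in each variable. Notions such as Connes-amenability \cite{runde} refer to a chosen predual, so one would like to know what singles out the usual choice for the algebras of harmonic analysis.

In \cite{DPW}, Daws, Pham and White showed that the coproduct does so. They call a predual a \emph{Hopf algebra predual} if it makes the coproduct weak$^*$-continuous as well. Their two main theorems state that $C_0(G)$ is the only such predual of $M(G)$ for any locally compact group $G$ \cite[Theorem~3.6]{DPW}, and that $C^*(G)$ is the only isometric one of $A(G)$ for a separable compact group $G$ \cite[Theorem~4.3]{DPW}. Some condition is needed, since Daws, Haydon, Schlumprecht and White \cite{DHSW} found a continuum of preduals for $\ell^1(\mathbb Z)=M(\mathbb Z)\cong A(\mathbb T)$. The analogue of the first theorem also fails for some semigroups \cite{DPW2}. On the other hand, Pham \cite{pham} proved that for compact $G$ the predual of $M(G)$ is unique with no condition on the coproduct, and obtained a version of this for compact quantum groups.

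The proofs in \cite{DPW} first show that the unknown predual is a C$^*$-algebra, and then identify its spectrum. For $M(G)$, this uses Ellis's joint continuity theorem \cite{ellis} and Johnson's description of the isometric isomorphisms of measure algebras \cite{johnson}. For $A(G)$, it uses the topology on the spectrum of a type~I C$^*$-algebra, the Baire category theorem and the decomposition of tensor products of representations. Isometry is needed there to obtain a C$^*$-algebra, and separability for the category argument. We prove both theorems without any of these steps, and we obtain the second for every compact group and for preduals which need not be isometric. As far as we know, this extension is new.

The idea is easiest to see for $\ell^1(G)$ with $G$ discrete. A Hopf algebra predual $E$ is a subalgebra of $\ell^\infty(G)$, so a non-zero weak$^*$-limit of point masses is multiplicative, and hence is again a point mass. If $E\not\subseteq c_0(G)$, then after a translation $\delta_e$ is the weak$^*$-limit of point masses which escape to infinity. We can then choose $s_1,s_2,\ldots$ in turn so that the products
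\[ \mu_n=\frac{\delta_e+\delta_{s_1}}2*\cdots*\frac{\delta_e+\delta_{s_n}}2 \]
avoid a fixed weak$^*$-neighbourhood of zero, while $\|\mu_n\|_\infty=2^{-n}$. A cluster point $\mu$ of this sequence is non-zero. However, for each $n$ it factors as $\mu_n*\nu_n$, with $(\nu_n)$ bounded in $\ell^1(G)$, and this forces $\|\mu\|_\infty=0$. So $E\subseteq c_0(G)$, and equality follows from the Hahn--Banach theorem.

Section~\ref{prelim} states this argument for a general dual Banach algebra. In Section~\ref{measure} we apply it to $M(G)$, with L\'evy's concentration function in place of the supremum norm. In Section~\ref{fourier} we apply it to $A(G)$ with the $L^2$-norm. There it produces an element of the predual which peaks at the trivial representation, and taking powers finishes the proof.

Several ingredients are borrowed. The reformulation in terms of subalgebras, and the observation that characters of the predual come from points of $G$, are from \cite{DPW}. The recursive choice of factors resembles the Galvin--Glazer construction of sets of finite products \cite[Chapter~5]{HS}. Convolution powers which become uniformly small occur in \cite{DHSW}, where they are used to construct preduals. Smoothing by $L^1(G)$, and taking powers of a peaking element, are standard devices.

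\section{Preliminaries}\label{prelim}

We write $X'$ for the dual of a complex Banach space $X$. A Banach algebra $\mc A$ acts on $\mc A'$ by
\[ \ip{x\cdot a}{b}=\ip{x}{ab},\quad \ip{a\cdot x}{b}=\ip{x}{ba}
\qquad (x\in\mc A',\ a,b\in\mc A). \]

\begin{definition}
A \emph{predual} of $\mc A$ is a closed sub-bimodule $E\subseteq\mc A'$ for which the evaluation map $\mc A\to E'$ is an isomorphism of Banach spaces. This map need not be isometric.
\end{definition}

This is the definition in \cite{DPW}. It covers every weak$^*$-topology making the product separately continuous: given an isomorphism $j:\mc A\to X'$ inducing such a topology, take $E=j'(X)$. Once $E$ is fixed, \emph{weak$^*$} always refers to $\sigma(\mc A,E)$. We use three elementary facts.
\begin{enumerate}
\item[(P1)] The weak$^*$-continuous functionals on $\mc A$ are exactly the members of $E$, and they separate points. Each map $b\mapsto ab$ is weak$^*$-continuous.
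\item[(P2)] The weak$^*$-closure of a bounded set is bounded and weak$^*$-compact, by the Banach--Alaoglu theorem.
\item[(P3)] A closed subspace of $E$ which separates the points of $\mc A$ is equal to $E$, by the Hahn--Banach theorem. In particular, if one predual contains another, then they coincide.
\end{enumerate}

For $\mc A=M(G)$ or $A(G)$, the dual $\mc A'$ is a von Neumann algebra, and the coproduct $\Gamma$ is the pre-adjoint of its multiplication:
\[ \ip{x\otimes y}{\Gamma(a)}=\ip{xy}{a}\qquad(x,y\in\mc A',\ a\in\mc A). \]
It takes values in $M(G\times G)$ in the first case, and in the extended Haagerup tensor square of $A(G)$ in the second \cite{ER}. In \cite{DPW} these spaces carry the weak$^*$-topology given by a completion of $E\otimes E$, and $E$ is a \emph{Hopf algebra predual} when $\Gamma$ is weak$^*$-continuous. The canonical preduals have this property, as $\Gamma$ is the adjoint of their multiplication.

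The choice of completion will not matter. If $\Gamma$ is weak$^*$-continuous and $x,y\in E$, then $a\mapsto\ip{xy}{a}$ is weak$^*$-continuous, so $xy\in E$ by (P1). Thus \emph{every Hopf algebra predual is a subalgebra of $\mc A'$}, and this is all that we shall use.

The following lemma drives both proofs. No relation is assumed between the norm $q$ and the weak$^*$-topology.

\begin{lemma}\label{key}
Let $\mc A$ be a unital Banach algebra with a predual $E$, and let $q$ be a norm on $\mc A$ such that $q(ab)\le q(a)\|b\|$ for all $a,b\in\mc A$. Let $S\subseteq\mc A$ be a bounded set which contains $1$ and is closed under multiplication. Then there is $a\in S$ such that $1$ is not in the weak$^*$-closure of
\[ S_a=\{b\in S: q(ab)\le \tfrac12 q(a)\}. \]
\end{lemma}
\begin{proof}
Suppose not. Fix $x\in E$ with $\ip{x}{1}=2$, and put $a_0=1$. Given $a_n\in S$ with $|\ip{x}{a_n}|>1$, the set $\{b:|\ip{x}{a_nb}|>1\}$ is a weak$^*$-neighbourhood of $1$, so it contains some $b\in S_{a_n}$. Put $a_{n+1}=a_nb$. This defines a sequence in $S$ with
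\[ |\ip{x}{a_n}|>1,\qquad q(a_n)\le 2^{-n}q(1),\qquad a_m\in a_nS\quad(m\ge n). \]
By (P2), the weak$^*$-closure $T$ of $S$ is weak$^*$-compact and is bounded in norm by some $R$. Let $c$ be a weak$^*$-cluster point of $(a_n)$, so that $|\ip{x}{c}|\ge1$. For each $n$, the set $a_nT$ is weak$^*$-compact and contains $a_m$ for all $m\ge n$, so it contains $c$. Hence $q(c)\le Rq(a_n)\to0$. Thus $c=0$, a contradiction.
\end{proof}

\section{Group measure algebras}\label{measure}

Let $G$ be a locally compact group with identity $e$; see \cite[Sections~19 and~20]{HR} for the basic properties of convolution. Integration identifies the space $C_b(G)$ of bounded continuous functions with a closed subspace of $M(G)'=C_0(G)''$. Our two lemmas hold for every predual of $M(G)$.

\begin{lemma}\label{smooth}
Every predual $E$ of $M(G)$ is contained in $C_b(G)$.
\end{lemma}
\begin{proof}
Let $x\in E$ and $f\in L^1(G)$. The map $s\mapsto f*\delta_s$ from $G$ to $L^1(G)$ is bounded and norm continuous, and $f*\mu$ is its Bochner integral with respect to $\mu\in M(G)$. Therefore
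\[ \ip{x\cdot f}{\mu}=\ip{x}{f*\mu}=\int_G\ip{x}{f*\delta_s}\,d\mu(s)\qquad(\mu\in M(G)), \]
and so $x\cdot f\in E\cap C_b(G)$. If $\mu\ne0$, then an approximate identity of $L^1(G)$ supplies $f$ with $f*\mu\ne0$, and hence $\ip{x\cdot f}{\mu}\ne0$ for some $x\in E$. Thus $E\cap C_b(G)$ separates the points of $M(G)$, and it equals $E$ by (P3).
\end{proof}

For compact $G$, this and (P3) give $E=C(G)$, which is the group case of Pham's theorem \cite{pham}; we claim no novelty for this step. For non-compact $G$ we must also control $E$ at infinity. A net in $G$ \emph{tends to infinity} if it eventually lies outside each compact set.

\begin{lemma}\label{escape}
Let $E$ be a predual of $M(G)$, and let $(s_\alpha)$ be a net in $G$ tending to infinity. Then $(\delta_{s_\alpha})$ does not converge weak$^*$ to a point mass.
\end{lemma}
\begin{proof}
Suppose that $\delta_{s_\alpha}\to\delta_t$. Replacing $s_\alpha$ by $t^{-1}s_\alpha$, we may assume that $t=e$. Fix a compact neighbourhood $U$ of $e$, and define
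\[ q(\mu)=\sup_{g\in G}|\mu|(Ug)\qquad(\mu\in M(G)). \]
This is a norm, since measures in $M(G)$ are regular and each compact set is covered by finitely many sets $Ug$. It satisfies $q(\mu*\nu)\le q(\mu)\|\nu\|$, because
\[ |\mu*\nu|(Ug)\le\int_G|\mu|(Ugs^{-1})\,d|\nu|(s). \]

Let $S$ be the set of finitely supported probability measures, and take any $\mu\in S$, with support $K$. If some $Ug$ meets both $K$ and $Ks$, then $s$ belongs to the compact set $K^{-1}UU^{-1}K$. So for all $s$ outside this set, no $Ug$ is charged by both $\mu$ and $\mu*\delta_s$, whence
\[ q\big(\mu*\tfrac12(\delta_e+\delta_s)\big)\le\tfrac12q(\mu). \]
The net $\frac12(\delta_e+\delta_{s_\alpha})$ therefore lies eventually in $S_\mu$, and it converges weak$^*$ to $\delta_e$. As $\mu\in S$ was arbitrary, this contradicts Lemma~\ref{key}.
\end{proof}

\begin{theorem}\label{measure.thm}
Let $G$ be a locally compact group, and let $E$ be a predual of $M(G)$ which is a subalgebra of $C_0(G)''$. Then $E=C_0(G)$. In particular, $M(G)$ has exactly one Hopf algebra predual.
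\end{theorem}
\begin{proof}
By Lemma~\ref{smooth} and (P3), it is enough to show that each $x\in E$ vanishes at infinity. Otherwise there are $\epsilon>0$ and a net $(s_\alpha)$ tending to infinity with $|x(s_\alpha)|\ge\epsilon$. By (P2), we may pass to a subnet and assume that $\delta_{s_\alpha}\to\mu$ weak$^*$. Then $|\ip{x}{\mu}|\ge\epsilon$, so $\mu\ne0$.

Point masses are multiplicative on $C_0(G)''$, and $E$ is closed under products, so
\[ \ip{yz}{\mu}=\ip{y}{\mu}\ip{z}{\mu}\qquad(y,z\in E). \]
Both sides are separately continuous in $y$ and $z$ for the topology $\sigma(M(G)',M(G))$. In this topology $E$ is dense, since it separates the points of $M(G)$. The identity therefore holds for all $y,z\in C_0(G)''$. In particular $\mu$ is a character of $C_0(G)$, that is, a point mass. This contradicts Lemma~\ref{escape}.
\end{proof}

The subalgebra hypothesis serves only to make the limit a point mass. For comparison, given any scalar $c$ with $0<|c|<1$, one of the preduals of $\ell^1(\mathbb Z)$ in \cite[Section~3]{DHSW} has $\delta_{2^n}\to c\delta_0$.

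\section{Fourier algebras}\label{fourier}

Now let $G$ be a compact group with normalised Haar measure, and let $\hat G$ be the set of equivalence classes of its irreducible unitary representations. We recall some standard facts from \cite{Eymard} and \cite[Sections~27 and~34]{HR}.

The Fourier algebra $A(G)$ is a unital Banach algebra of continuous functions under the pointwise product. It is dense in $L^1(G)$, and $\|u\|_2\le\|u\|_\infty\le\|u\|$ for $u\in A(G)$. Its dual is
\[ VN(G)=\ell^\infty\text{-}\bigoplus_{\pi\in\hat G}\mc B(H_\pi), \]
where each $H_\pi$ is finite-dimensional. For unit vectors $\xi,\eta\in H_\pi$, the coefficient function $u(s)=(\pi(s)\xi|\eta)$ has norm one in $A(G)$, and $\ip{x}{u}=(x_\pi\xi|\eta)$ for $x=(x_\pi)\in VN(G)$. Coefficients of inequivalent irreducible representations are orthogonal in $L^2(G)$.

The contraction $\lambda:L^1(G)\to VN(G)$ given by $\ip{\lambda(f)}{u}=\int_G f(s)u(s)\,ds$ has range dense in $C^*(G)$, the canonical predual. Write $\tau$ for the trivial representation, so that $\ip{x}{1}=x_\tau$, and put $p=\lambda(1)$. Then $p_\tau=1$, while $p_\pi=0$ for $\pi\ne\tau$, and
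\begin{equation}\label{generate}
p\cdot u=\lambda(u)\qquad(u\in A(G)).
\end{equation}

\begin{theorem}\label{fourier.thm}
Let $G$ be a compact group, and let $E$ be a predual of $A(G)$ which is a subalgebra of $VN(G)$. Then $E=C^*(G)$. In particular, $A(G)$ has exactly one Hopf algebra predual.
\end{theorem}

Here $G$ need not be separable, and $E$ is not assumed to be isometric or self-adjoint. By \eqref{generate}, the task is to show that $p\in E$. We first find a rough substitute for $p$ in an arbitrary predual.

\begin{lemma}\label{peak}
Let $E$ be a predual of $A(G)$. There are $x\in E$ and $0\le r<1$ such that $x_\tau=1$ and the set $F=\{\pi\in\hat G:\|x_\pi\|>r\}$ is finite.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{key} with $q=\|\cdot\|_2$ and with $S$ the closed unit ball of $A(G)$. We obtain $a\in S$ such that $1$ is outside the weak$^*$-closure of the absolutely convex set
\[ S_a=\{u\in S:\|au\|_2\le\epsilon\},\qquad\text{where }\epsilon=\tfrac12\|a\|_2. \]
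Since $1\notin S_a$, we have $\epsilon>0$. By the Hahn--Banach separation theorem and (P1), there is $x\in E$ with
\[ \ip{x}{1}=1,\qquad r:=\sup_{u\in S_a}|\ip{x}{u}|<1. \]

Let $\pi_1,\ldots,\pi_n$ be distinct members of $F$. Choose a coefficient $u_i\in S$ of $\pi_i$ with $\ip{x}{u_i}=\|x_{\pi_i}\|>r$, and let $u=\frac1n(u_1+\cdots+u_n)$. Then $u\in S$ and $\ip{x}{u}>r$, so $u\notin S_a$. As the $u_i$ are orthogonal,
\[ \epsilon<\|au\|_2\le\|u\|_2\le n^{-1/2}. \]
Hence $F$ has fewer than $\epsilon^{-2}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourier.thm}]
Take $x$, $r$ and $F$ from Lemma~\ref{peak}, and note that $\tau\in F$. The coordinate map from $E$ to the finite-dimensional space $\bigoplus_{\pi\in F}\mc B(H_\pi)$ is onto. Indeed, every functional on that space is given by an element of $A(G)$, and $E$ separates the points of $A(G)$. So there is $y\in E$ with $y_\pi=p_\pi$ for all $\pi\in F$.

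For $n\ge1$, the element $x^ny$ lies in $E$ and agrees with $p$ on $F$. Outside $F$ its coordinates have norm at most $r^n\|y\|$, and those of $p$ vanish. Thus
\[ \|x^ny-p\|\le r^n\|y\|\to0, \]
and $p\in E$. Since $E$ is a submodule, \eqref{generate} gives $\lambda(A(G))\subseteq E$. Taking closures, $C^*(G)\subseteq E$, and equality follows from (P3).
\end{proof}

\end{document}
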